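\documentclass[aps,prd,twocolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Relaxation Limits on Dissipative CP Violation in MINOS and DUNE}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We bound the CP violation that quantum dissipation can induce in neutrino oscillations, allowing all 36 parameters of the three-family dissipator with Hermitian Lindblad operators. We prove that, for any matter profile and any amount of decoherence, every oscillation probability lies within $\frac23\sqrt{\mathrm{e}WL}$ of a value independent of the Majorana phases. Here $L$ is the baseline and $W$ is the sum of the transition rates between mass eigenstates. A second inequality limits these rates with published solar data, including the day-night asymmetry. For an energy-independent dissipator with eigenvalues up to $6\times10^{-14}$~eV we find $W<4\times10^{-18}$~eV at $2\sigma$. The resulting limit on the CP-violating model fitted to MINOS is four orders of magnitude below its best fit, and the benchmarks proposed for measuring a Majorana phase at DUNE are excluded.
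\end{abstract}

\maketitle

\section{Introduction}

Neutrinos weakly coupled to an environment form an open quantum system, whose evolution can be described by a Lindblad equation \cite{lin,ben}. The environment may damp the interference between mass eigenstates (decoherence) and may convert one eigenstate into another (relaxation) \cite{guz}. For suitable dissipators the Majorana phases also enter the oscillation probabilities, and the survival probabilities of neutrinos and antineutrinos differ even in vacuum \cite{ben,work}.

Oliveira, Guzzo and de Holanda searched for this effect in the MINOS data \cite{minos}. For an energy-independent dissipative parameter, their best fit has $\gamma_0=3.66\times10^{-14}$~eV and a maximal phase, with no statistical preference over standard oscillations. The idea has since been developed in two and three families \cite{cap,cpt}, and it has been proposed that DUNE could measure a Majorana phase in this way \cite{dune}.

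The experimental limits have also advanced, but they refer to dissipators that are diagonal in the Gell-Mann basis. This is the case for the accelerator and reactor analyses \cite{gom,rom,bec} and for IceCube, which reaches $(1.2$--$2.4)\times10^{-15}$~eV for energy-independent effects \cite{ice24,ice26}. The strongest limits on relaxation, about $7\times10^{-19}$~eV, were obtained by de Holanda from solar neutrinos \cite{hol}. That analysis also uses a diagonal dissipator, which forces the $\nu_2\leftrightarrow\nu_3$ and $\nu_1\leftrightarrow\nu_3$ rates to be equal. It covers neither the model of Ref.~\cite{minos} nor the non-diagonal models of Refs.~\cite{cpt,dune}.

Here we remove the restriction on the form of the dissipator. We build on two earlier observations. Complete positivity does not allow off-diagonal entries in the absence of relaxation \cite{oli}. Solar data can be read as a measurement of the mass composition of the flux at the Earth, in which the day-night effect shows that $\nu_2$ is more abundant than $\nu_1$ \cite{hol}. We turn both observations into inequalities that hold for arbitrary Hermitian Lindblad operators.

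The first inequality limits all three transition rates at the level of $10^{-18}$~eV. To our knowledge, no such limit was available for a general dissipator or for an independent $\nu_2\leftrightarrow\nu_3$ rate, which is the one relevant to MINOS. The second inequality shows that these rates control every effect of the Majorana phases. Both inequalities are exact. The numerical limits follow by inserting published measurements, under approximations that we list below. No new fit is performed.

\section{Formalism}

For $N$ families, in the vacuum mass basis, we take
\begin{equation}
\frac{d\rho}{dx}=-i[H(x),\rho]-D\rho,\quad
D\rho=\frac12\sum_k[V_k,[V_k,\rho]],
\label{master}
\end{equation}
where $H$ includes the matter potential. The $V_k$ are arbitrary Hermitian matrices, independent of $x$, and can be taken traceless. Hermiticity guarantees that the entropy does not decrease and is the usual assumption \cite{work,dune,rom,hol}. For $N=3$, $D$ is a real symmetric $8\times8$ matrix in the Gell-Mann basis and has 36 parameters.

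We write $\langle X,Y\rangle={\rm Tr}\,X^\dagger Y$ and $\|X\|^2=\langle X,X\rangle$. The map $D$ is self-adjoint and
\begin{equation}
\langle X,DX\rangle=\frac12\sum_k\|[V_k,X]\|^2\geq0 .
\label{form}
\end{equation}
We call its largest eigenvalue $g$. The traceless part $\hat\rho=\rho-1/N$ obeys
\begin{equation}
\|\hat\rho\|^2\leq\kappa\equiv1-\frac1N,\qquad
\frac{d}{dx}\|\hat\rho\|^2=-2\langle\rho,D\rho\rangle .
\label{purity}
\end{equation}

Let $V_k=A_k+B_k$, with $A_k$ diagonal and $B_k$ off-diagonal. The decoherence rates and the transition rates are
\begin{equation}
\gamma_{ij}=\frac12\sum_k(A_{k,ii}-A_{k,jj})^2,\quad
w_{ij}=\sum_k|B_{k,ij}|^2 ,
\end{equation}
and we define
\begin{align}
\Gamma&=\frac1N\sum_{i<j}\gamma_{ij}=\frac12\sum_k\|A_k\|^2,\nonumber\\
W&=\sum_{i<j}w_{ij}=\frac12\sum_k\|B_k\|^2 .
\label{GW}
\end{align}
Taking $X=|i\rangle\langle j|$ in Eq.~(\ref{form}) gives $\gamma_{ij}\leq g$, so $\Gamma\leq g$ for three families. We identify diagonal matrices with vectors. The block of $D$ that acts among them is
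\begin{equation}
(\Lambda p)_i=\sum_{j\neq i}w_{ij}(p_i-p_j).
\end{equation}
Its trace is $2W$, so in Gell-Mann notation $W=(D_{33}+D_{88})/2$.

The dissipator is commonly taken to scale as $(E/E_0)^n$. Our inequalities hold at each energy separately. The numerical results are for $n=0$, which gives the best global fit in Ref.~\cite{minos} and is the case studied in Ref.~\cite{dune}.

Consider now the path from the Sun to the Earth. A general $D$ couples the populations $p_i=\rho_{ii}$ to the coherences, and $gL$ may exceed $10^4$, so we cannot expand in $D$. The following statement replaces such an expansion.

\emph{Let $N\leq3$ and let $H$ be constant and diagonal, with all level spacings at least $\Delta$. Put $\eta=g/\Delta$ and $q=\mathrm{e}^{-\Lambda L}p(0)$. For every initial state and every $L>0$,}
\begin{gather}
\|p(L)-q\|\leq1.81\,\eta ,
\label{secular}\\
\sum_{i<j}w_{ij}(q_i-q_j)^2\leq\frac{1}{3\mathrm{e}L}.
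\label{smooth}
\end{gather}

Equation (\ref{secular}) is an error bound for the secular approximation. General bounds of this kind, some of them uniform in time, are discussed in Refs.~\cite{bur,ike}. We use the standard integration by parts, together with Eq.~(\ref{purity}), to obtain an explicit constant that does not grow with $L$.

Let $C$ be the off-diagonal part of $\rho$. On off-diagonal matrices the map $\Omega=i[H,\cdot\,]$ has an inverse of norm at most $1/\Delta$, and Eq.~(\ref{master}) gives $C=-\Omega^{-1}[C'+(D\rho)_{\rm off}]$. Take a real diagonal $Z_L$ of unit norm and put $Z(x)=\mathrm{e}^{-\Lambda(L-x)}Z_L$. Then $\langle Z,p\rangle'=-\langle(DZ)_{\rm off},C\rangle$, and therefore
\begin{multline}
\langle Z_L,p(L)-q\rangle\\
=\int_0^L\big\langle(DZ)_{\rm off},\Omega^{-1}[C'+(D\rho)_{\rm off}]\big\rangle\,dx .
\label{parts}
\end{multline}

For diagonal $X$ we have $(DX)_{\rm off}=((D-g/2)X)_{\rm off}$, whose norm is at most $g\|X\|/2$. We integrate the term containing $C'$ by parts and use $\|C\|\leq\sqrt\kappa$. Each of the two boundary terms is at most $\eta\sqrt\kappa/2$, and the remaining integral is at most $(\eta\sqrt\kappa/2)\int\|Z'\|dx$. Since $\Lambda$ has at most two nonzero eigenvalues, expanding $Z$ in its eigenvectors gives $\int\|Z'\|dx\leq\sqrt2$.

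For the other term we use $\|DX\|^2\leq g\langle X,DX\rangle$. Equation (\ref{purity}) gives $\int\langle\rho,D\rho\rangle dx\leq\kappa/2$, and in the same way $\int\langle Z,DZ\rangle dx\leq1/2$. By the Cauchy--Schwarz inequality this term is at most $\eta\sqrt\kappa/2$. The total is $(3+\sqrt2)\eta\sqrt\kappa/2\leq1.81\eta$, which proves Eq.~(\ref{secular}).

The left side of Eq.~(\ref{smooth}) is $\langle q,\Lambda q\rangle=\sum_a\lambda_a\mathrm{e}^{-2\lambda_aL}\hat p_a^2$, where $\lambda_a$ are the eigenvalues of $\Lambda$ and $\hat p_a$ are the corresponding components of the traceless part of $p(0)$. The bounds $\lambda\mathrm{e}^{-2\lambda L}\leq1/(2\mathrm{e}L)$ and $\sum_a\hat p_a^2\leq2/3$ complete the proof.

Thus any observed difference between two populations limits the rate that connects them. We apply the result with $x=0$ at the solar surface, so that
\begin{equation}
w_\odot\equiv\frac1{3\mathrm{e}L_\odot}\simeq1.63\times10^{-19}\ {\rm eV}.
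\end{equation}
The state leaving the Sun is arbitrary. This freedom is needed, because dissipation also changes the conversion inside the Sun \cite{fog}.

To extract the populations from data we make three approximations. Interference between propagation eigenstates is averaged out at the detector. The $^8$B neutrinos are assigned one effective energy, 10~MeV. Regeneration in the Earth is treated at first order in the matter potential and at leading order in $\eta$, with a uniform density.

We use $u_i\equiv|U_{ei}|^2=(0.681,0.297,0.022)$ and $\Delta=\Delta m^2_{21}/2E=3.7\times10^{-12}$~eV at 10~MeV, following the reactor measurements \cite{juno} with $\theta_{12}<\pi/4$. The daytime survival probability $P_D=\sum_iu_ip_i$ is then
\begin{equation}
P_D=\tfrac13+0.036\,(p_1-p_2)+0.311\,(p_1-p_3).
\label{day}
\end{equation}

At night, the potential $V_{\rm CC}\simeq1.7\times10^{-13}$~eV rotates the eigenstates by a unitary matrix $R$. This is a 1--2 rotation by the angle $\vartheta=V_{\rm CC}\sqrt{u_1u_2}/\Delta\simeq0.02$, the other two angles being more than a hundred times smaller. It raises $u_2$ and lowers $u_1$ by $2\vartheta\sqrt{u_1u_2}$, so that
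\begin{equation}
P_N-P_D=2\vartheta\sqrt{u_1u_2}\,(p_2-p_1)+\sum_iu_i\,\delta p_i .
\label{night}
\end{equation}
The first term is the usual regeneration. The second appears because the transition rates $w^m_{ij}$ between matter eigenstates differ from $w_{ij}$.

To bound it, let $b_{ij}=\sum_k|(R^\dagger V_kR-V_k)_{ij}|^2$. Then $|w^m_{ij}-w_{ij}|\leq2\sqrt{w_{ij}b_{ij}}+b_{ij}$, and by Eq.~(\ref{form})
\begin{equation}
b\equiv\sum_{i<j}b_{ij}\leq\langle R-1,D(R-1)\rangle\leq2g\vartheta^2 .
\end{equation}
At leading order in $\eta$ we may use Eq.~(\ref{smooth}) for $p$. With $|p_i-p_j|\leq1$ and the Cauchy--Schwarz inequality,
\begin{align}
\|(\Lambda^m-\Lambda)p\|&\leq\sqrt2\sum_{i<j}|w^m_{ij}-w_{ij}|\,|p_i-p_j|\nonumber\\
&\leq\sqrt2\,\big(2\sqrt{b\,w_\odot}+b\big).
\end{align}
Since $\mathrm{e}^{-\Lambda^mx}$ is a contraction, $\|\delta p\|$ is at most this quantity times the diameter of the Earth, $\ell=6.5\times10^{13}$~eV$^{-1}$. Moreover $\sum_i\delta p_i=0$ and $\|u-\frac13\|=0.468$. Dropping the last term of Eq.~(\ref{night}) therefore shifts the inferred $p_2-p_1$ by at most
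\begin{equation}
\epsilon=1.5\,\ell\,\big(\sqrt{2gw_\odot}+g\vartheta\big).
\label{eps}
\end{equation}

\section{Results and Discussions}

We take the survival probabilities extracted in Ref.~\cite{hol},
\begin{equation}
P_D(^8{\rm B})=0.324\pm0.014,\quad P_D(pp)=0.57\pm0.05 .
\label{data}
\end{equation}
The amplitude fit of Super-Kamiokande gives a day-night asymmetry of $-(2.86\pm0.85\pm0.32)\%$, whose magnitude decreases slightly when the reactor value of $\Delta m^2_{21}$ is assumed \cite{sk24}. We use $-(2.7\pm0.9)\%$. The standard prediction for that splitting is $-1.7\%$ \cite{sk16}.

We first fix the normalization with standard oscillations. In that case $p_3\simeq u_3$, and Eqs.~(\ref{day}) and (\ref{data}) give $p_2-p_1\simeq0.8$ for $^8$B neutrinos. This agrees with the calculated $\nu_2$ fraction of about $90\%$ \cite{nun}. At fixed $P_D$ the asymmetry is proportional to $P_N-P_D$. The first term of Eq.~(\ref{night}) then gives
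\begin{equation}
p_2-p_1=0.8\,\frac{2.7\pm0.9}{1.7}=1.27\pm0.42 ,
\label{d21}
\end{equation}
and Eq.~(\ref{day}) gives
\begin{align}
p_2-p_3&=1.116\,(p_2-p_1)+\frac{P_D-1/3}{0.311}\nonumber\\
&=1.39\pm0.475 .
\label{d23}
\end{align}
The central values exceed unity by less than $1\sigma$ and are compatible with standard oscillations. The lower limits at $2\sigma$ are $0.42$ and $0.44$.

We now include dissipation. By Eq.~(\ref{eps}) these limits decrease by at most $\epsilon$ and $1.116\epsilon$. By Eq.~(\ref{secular}), passing from $p$ to $q$ costs at most $1.81\sqrt2\,\eta=2.56\eta$ in each difference. For the values in Table~\ref{tab1}, both $q_2-q_1$ and $q_2-q_3$ are therefore at least
\begin{equation}
d=0.42-\epsilon-2.56\,\eta ,
\end{equation}
and Eq.~(\ref{smooth}) yields
\begin{equation}
w_{12}+w_{23}\leq w_\odot/d^{\,2}.
\label{w23}
\end{equation}

The remaining rate is limited by the $pp$ neutrinos. At $2\sigma$ there is an energy below $0.42$~MeV at which $P_D\geq0.47$. There $\eta<7\times10^{-4}$, and replacing $p$ by $q$ changes $P_D$ by less than $0.001$. Put $y=q_1-q_3$. Since $q$ is a probability vector, $q_1-q_2\leq q_1\leq(1+y)/2$. Equation (\ref{day}) becomes $0.135\leq0.018+0.329y$, so $y\geq0.355$ and
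\begin{equation}
w_{13}\leq w_\odot/y^2<1.3\times10^{-18}\ {\rm eV}.
\label{w13}
\end{equation}

\begin{table}[!htb]
\caption{\label{tab1}Limits at $2\sigma$ for an energy-independent dissipator, in two ranges of its largest eigenvalue $g$. The values of $\eta$, $\epsilon$ and $d$ refer to 10~MeV and to the upper end of each range.}
\begin{ruledtabular}
\begin{tabular}{lcc}
$g$ (eV) & $\leq10^{-14}$ & $\leq6\times10^{-14}$\\
\hline
$\eta$ & 0.0027 & 0.0162\\
$\epsilon$ & 0.026 & 0.131\\
$d$ & 0.387 & 0.247\\
\hline
$w_{12}+w_{23}$ ($10^{-18}$ eV) & $<1.1$ & $<2.7$\\
$w_{13}$ ($10^{-18}$ eV) & $<1.3$ & $<1.3$\\
$W$ ($10^{-18}$ eV) & $<2.4$ & $<4.0$\\
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tab1} collects the limits. They rest on three one-sided $2\sigma$ conditions, two of which almost coincide, so the joint confidence level is about $95\%$. The day-night signal is a $3\sigma$ effect, and Eq.~(\ref{w23}) gives no limit at that level or beyond. Power counting suggests that the dissipative terms omitted from Eq.~(\ref{night}) have relative size $\eta(1+g\ell)$, which is $0.4\%$ in the first column and $8\%$ in the second. This last figure is an estimate and not a bound.

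For comparison, take $D$ proportional to the identity, when its eigenvalue equals $W$. The terrestrial limits at $90\%$ C.L. are $6.6\times10^{-14}$~eV from MINOS and T2K \cite{gom}, and $1.18\times10^{-15}$~eV and $2.36\times10^{-15}$~eV from the two IceCube analyses \cite{ice24,ice26}. Our limit on $W$ is several hundred times smaller than the best of them and does not assume this form of $D$.

The solar limits of Ref.~\cite{hol} read $2w_{12}<6.5\times10^{-19}$~eV and $3w_{13}=3w_{23}<7.1\times10^{-19}$~eV at $3\sigma$. They remain stronger than ours for diagonal dissipators, but they do not carry over to $w_{23}\neq w_{13}$. Complete $\nu_2\leftrightarrow\nu_3$ equilibration lowers the $pp$ survival probability only from $0.55$ to $u_1^2+(1-u_1)^2/2=0.51$. A $^8$B flux that is fully mixed by dissipation inside the Sun gives $P_D=1/3$. Both values agree with Eq.~(\ref{data}). It is the day-night asymmetry that excludes this possibility.

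\section{The CP Phase}

Majorana phases multiply the mixing matrix on the right by a diagonal unitary matrix $M$. In the mass basis they act on the flavor projectors and on the Hamiltonian, matter term included, as $\Pi_\alpha\to M^\dagger\Pi_\alpha M$ and $H\to M^\dagger HM$. Conjugating Eq.~(\ref{master}) by $M$ shows that their whole effect is the replacement
\begin{equation}
V_k\to A_k+MB_kM^\dagger .
\end{equation}
Let $P^0_{\alpha\beta}$ be the probability obtained by setting all $B_k=0$. It describes pure decoherence and does not depend on the phases. Neither do $\Gamma$ and $W$.

\emph{For any $N$, any $H(x)$ and any flavors $\alpha$ and $\beta$,}
\begin{align}
|P_{\alpha\beta}-P^0_{\alpha\beta}|&\leq\big(c_N\sqrt{\Gamma W}+W\big)L ,
\label{b1}\\
|P_{\alpha\beta}-P^0_{\alpha\beta}|&\leq\Big(1-\frac1N\Big)\sqrt{\mathrm{e}WL},
\label{b2}
\end{align}
\emph{where $c_2=1$ and $c_N=9/8$ for $N\geq3$.}

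To prove Eq.~(\ref{b1}), let $D_0$ be the dissipator built from the $A_k$. Evolve $\rho$ forward from $\Pi_\alpha$ with $D$, and evolve $Y$ backward from $Y(L)=\Pi_\beta$ with $Y'=-i[H,Y]+D_0Y$. Both are density matrices. Differentiating $\langle Y,\rho\rangle$ gives
\begin{equation}
P_{\alpha\beta}-P^0_{\alpha\beta}=\int_0^L\sum_k\big[Q(A_k+B_k)-Q(A_k)\big]dx ,
\label{duh}
\end{equation}
where $Q(V)=-\frac12\langle Y,[V,[V,\rho]]\rangle$ is a real quadratic form on Hermitian matrices.

The integrand is linear in $\rho$ and in $Y$, so it suffices to bound it for pure states. In a suitable orthonormal basis these are $|\psi_\pm\rangle=\cos\chi|0\rangle\pm\sin\chi|1\rangle$, with overlap $c=\cos2\chi\in[0,1]$. Then
\begin{equation}
Q(V)=|\langle\psi_-|V|\psi_+\rangle|^2-c\,{\rm Re}\langle\psi_-|V^2|\psi_+\rangle .
\end{equation}
Write the block of $V$ on $|0\rangle,|1\rangle$ as $t_0+\vec t\cdot\vec\sigma$, and put $r_j=\sum_{l\geq2}|V_{jl}|^2$ for $j=0,1$. Direct evaluation gives
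\begin{align}
Q(V)={}&(1-c^2)t_z^2-c^2t_x^2+(1-2c^2)t_y^2\nonumber\\
&-\tfrac12c(1+c)\,r_0+\tfrac12c(1-c)\,r_1 .
\end{align}
Relative to $\|V\|^2/2$, the eigenvalues of $Q$ thus lie in $[-c(1+c)/2,\,1-c^2]$. This interval has length $1+c(1-c)/2\leq9/8$. For $N=2$ the $r_j$ are absent, and the interval is $[-c^2,1-c^2]$, of length 1.

Since $\langle A_k,B_k\rangle=0$, shifting all the eigenvalues by the midpoint of the interval does not change the cross term between $A_k$ and $B_k$. That term is therefore at most $c_N\|A_k\|\|B_k\|/2$ in magnitude. Also $|Q(B_k)|\leq\|B_k\|^2/2$. Summing over $k$ with the Cauchy--Schwarz inequality and Eq.~(\ref{GW}) proves Eq.~(\ref{b1}).

To prove Eq.~(\ref{b2}), take $V_k=A_k+sB_k$ with $0\leq s\leq1$, and evolve both $\rho$ and $Y$ with these operators. Then
\begin{multline}
\frac{dP_{\alpha\beta}}{ds}=-\frac12\int_0^L\sum_k\Big(\langle[B_k,Y],[V_k,\rho]\rangle\\
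+\langle[V_k,Y],[B_k,\rho]\rangle\Big)dx .
\end{multline}
The functions $f=\|\hat\rho\|^2/\kappa$ and $h=\|\hat Y\|^2/\kappa$ take values in $[0,1]$, and Eq.~(\ref{purity}) and its backward version give
\begin{equation}
\sum_k\|[V_k,\rho]\|^2=-\kappa f',\quad
\sum_k\|[V_k,Y]\|^2=\kappa h' .
\end{equation}
Two eigenvalues of a Hermitian matrix $B$ differ by at most $\sqrt2\|B\|$, so
\begin{equation}
\|[B,X]\|\leq\sqrt2\,\|B\|\,\|X\| .
\label{comm}
\end{equation}
Hence $\sum_k\|[B_k,\rho]\|^2\leq4W\kappa f$ and $\sum_k\|[B_k,Y]\|^2\leq4W\kappa h$, and
\begin{equation}
\Big|\frac{dP_{\alpha\beta}}{ds}\Big|\leq\kappa\sqrt W\int_0^L\big(\sqrt{fh'}+\sqrt{-f'h}\big)dx .
\end{equation}
Choose $\xi(x)=\sqrt L\,\mathrm{e}^{x/L-1/2}$ and $\zeta=L/\xi$, which satisfy $\xi'=1/\zeta$ and $\zeta'=-1/\xi$. The arithmetic-geometric mean inequality gives
\begin{align}
\sqrt{fh'}+\sqrt{-f'h}&\leq\tfrac12\big(\xi h'+f/\xi-\zeta f'+h/\zeta\big)\nonumber\\
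&=\tfrac12(\xi h-\zeta f)' .
\end{align}
The integral is therefore at most $[\xi(L)+\zeta(0)]/2=\sqrt{\mathrm{e}L}$. Integrating over $s$ proves Eq.~(\ref{b2}).

The square roots in these bounds are unavoidable. Take $N=2$, a single operator $V=\sqrt\Gamma\sigma_z+\sqrt W\sigma_y$, and a maximal phase, so that the flavor axis on the Bloch sphere is $(0,\sin2\theta,\cos2\theta)$. The transition rate between the flavor states is
\begin{equation}
w_f=\big(\sqrt\Gamma\sin2\theta-\sqrt W\cos2\theta\big)^2 .
\end{equation}
At short distance $P_{\alpha\alpha}=1-w_fL+O(L^2)$. For $\theta=\pi/8$ and $W\ll\Gamma$ this attains Eq.~(\ref{b1}), so $c_2=1$ is optimal. In the limit of a large matter potential, Eq.~(\ref{secular}) applied in the eigenbasis of $H$ gives $P_{\alpha\alpha}=(1+\mathrm{e}^{-2w_fL})/2$. For $4\Gamma L\sin^22\theta=1$ this means
\begin{equation}
P_{\alpha\alpha}-P^0_{\alpha\alpha}=\cos2\theta\sqrt{WL/\mathrm{e}}+O(WL).
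\end{equation}
Taking $\theta$ small shows that the constant in Eq.~(\ref{b2}) is within a factor $\mathrm{e}/2$ of the best possible one for two families.

\begin{table}[!htb]
\caption{\label{tab2}Upper limit $\delta$ on $|P_{\alpha\beta}-P^0_{\alpha\beta}|$ in any channel and at any energy, from Eq.~(\ref{b1}) and Table~\ref{tab1} with $\Gamma\leq g$.}
\begin{ruledtabular}
\begin{tabular}{lcc}
$g$ (eV) & $\leq10^{-14}$ & $\leq6\times10^{-14}$\\
\hline
MINOS (735 km) & $6.6\times10^{-4}$ & $2.1\times10^{-3}$\\
DUNE (1300 km) & $1.2\times10^{-3}$ & $3.7\times10^{-3}$\\
\end{tabular}
\end{ruledtabular}
\end{table}

Combining Eq.~(\ref{b1}) with the solar limits gives Table~\ref{tab2}. No change of the Majorana phases can move a probability by more than $2\delta$. For antineutrinos one may keep the same $V_k$ or take their complex conjugates, and in both cases $\gamma_{ij}$ and $w_{ij}$ are unchanged. In vacuum,
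\begin{equation}
P^0_{\alpha\alpha}=\sum_{i,j}|U_{\alpha i}|^2|U_{\alpha j}|^2\mathrm{e}^{-\gamma_{ij}L}\cos\frac{\Delta m^2_{ij}L}{2E}
\end{equation}
is the same for both beams, so $|P_{\alpha\alpha}-\bar P_{\alpha\alpha}|\leq2\delta$. In matter, the same limit applies to the departure of the asymmetry from its pure-decoherence value. This also covers the CPT asymmetry generated by the Dirac phase in Ref.~\cite{cpt}.

For specific models the conclusion is much stronger. In the CP-violating model of Ref.~\cite{minos}, called \textit{Case 7}, the population difference and the oscillating term both decay at the rate $\gamma_0$. To first order in $\gamma_0$ the asymmetry is
\begin{equation}
P_{\mu\mu}-\bar P_{\mu\mu}=\frac{\gamma_0E}{\Delta m^2}\,\mathrm{e}^{-\gamma_0L}\sin\phi\,\sin4\theta\,\sin\frac{\Delta m^2L}{2E}.
\label{case7}
\end{equation}
We embed the model in three families by letting its $V_k$ act on $\nu_2$ and $\nu_3$. The two decay rates are $2w_{23}$ and $\gamma_{23}+w_{23}$, so $w_{23}=\gamma_{23}=\gamma_0/2$. Equations (\ref{form}) and (\ref{comm}) give $g\leq\sum_k\|V_k\|^2=3\gamma_0/2$. For $\gamma_0\leq4\times10^{-14}$~eV the second column of Table~\ref{tab1} applies and gives $\gamma_0<5.4\times10^{-18}$~eV. The first column then applies as well, and
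\begin{equation}
\gamma_0<2.2\times10^{-18}\ {\rm eV}.
\label{g0}
\end{equation}
The best fit of Ref.~\cite{minos} lies in the excluded interval and exceeds this limit by a factor of $1.7\times10^4$. At that best fit, the asymmetry in Eq.~(\ref{case7}) is about $10^{-2}$ at 3~GeV. Its magnitude never exceeds $\gamma_0L/2$, so Eq.~(\ref{g0}) brings it below $5\times10^{-6}$ in MINOS for any phase and mixing angle.

The DUNE benchmarks of Ref.~\cite{dune} have all diagonal entries of $D$ equal to a value between $2.5\times10^{-15}$ and $5.5\times10^{-15}$~eV, and $|D_{28}|$ smaller by a factor $\sqrt3$. Its authors noted that the IceCube limits do not apply to this non-diagonal form. Here $W$ equals the diagonal value and $g=(1+1/\sqrt3)W<10^{-14}$~eV. The first column of Table~\ref{tab1} applies, and every benchmark exceeds it by a factor of at least $10^3$.

\section{Comments and Conclusion}

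We have shown that dissipative CP violation is controlled by the transition rates between mass eigenstates. Equations (\ref{b1}) and (\ref{b2}) hold for any number of families, any matter profile and any Hermitian Lindblad operators. Equations (\ref{secular}) and (\ref{smooth}) limit the same rates from the composition of a flux at the detector, with no knowledge of the state at the source.

With solar data, these results give $W<4\times10^{-18}$~eV at $2\sigma$ for an energy-independent dissipator of arbitrary form with $g\leq6\times10^{-14}$~eV. In this range the 36-parameter problem at MINOS and DUNE reduces to three pure-decoherence rates, up to a few parts in a thousand in any probability.

The numerical limits have a narrower scope than the inequalities. They use the three approximations of Sec.~II, and we have not established them for larger $g$ at solar energies. For rates that grow with energy, the extrapolation from MeV to GeV weakens them, and we claim no improvement on the IceCube limits \cite{ice26} in that case. We also do not improve the limits on pure decoherence, which produces no dependence on the Majorana phases.

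The limit on the $\nu_2\leftrightarrow\nu_3$ rate rests on the day-night asymmetry. A more precise measurement of this asymmetry can be inserted directly in Eq.~(\ref{d21}) and would test the exclusions found here at a higher confidence level.

\end{document}
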